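\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=1.20in,right=1.20in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{A trace proof of the semisimplicity of\\ shifted functors of linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{minipage}{14cm}
\begin{footnotesize}
{\bf Abstract:} Bouc and Romero showed that every module over the Green biset functor $(kR_\F)_T$ is semisimple, where $T$ is a finite group and $k$ and $\F$ are fields of characteristic~$0$. We give a short proof, which works directly over $k$ and rests on the fact that a matrix of square zero has trace zero.
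\end{footnotesize}
\end{minipage}

\section{Introduction}

Shifting a biset functor $F$ by a finite group $T$ produces the functor $F_T:G\mapsto F(G\times T)$ (Section~8.2 of \cite{biset}). When $F$ is a Green biset functor, so is $F_T$ (Lemma~4.4 in \cite{romero}). This note concerns the modules over the shifts of the functor $kR_\F$ of linear $\F$-representations with coefficients in $k$, for fields $k$ and $\F$ of characteristic~$0$.

The semisimplicity of these modules was established by Barker \cite{barker} for $kR_\Q$, and by Garc\'ia \cite{garcia} for $(\C R_\C)_T$. The general case, conjectured by Garc\'ia, is the main theorem of Bouc and Romero in \cite{shifted}. Writing $A=(kR_\F)_T$, they deduce it from two statements: composition of morphisms is non-degenerate, and each algebra $A(L\times L)$ is semisimple. Both come from a bilinear form, which is shown to be positive definite by moving character values into $\C$. The first statement is proved over $\Z$ and extended to $k$ by flatness. The second is proved over $\Q$, using an anti-automorphism and orthogonal complements, and extended to $k$ by separability. A bijection between the submodules of a representable functor and the left ideals of $A(L\times L)$ finishes the proof. A variant for Green fields with anisotropic forms appears in \cite{fields}.

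Here we prove the same theorem (Theorem~\ref{main}) without any of these steps. The point is that, for a fixed $t\in T$, the character values of a morphism form a matrix, and composition of morphisms is multiplication of these matrices. The pairing of Bouc and Romero is then an average of ordinary traces. It follows at once that each morphism $\alpha\neq0$ satisfies $\alpha\circ\beta\circ\alpha\neq0$ for some $\beta$. This single property implies semisimplicity, by the elementary criterion of Section~\ref{criterion}. Apart from the definitions, we use only the lemmas of Schur and Yoneda, and averaging over a finite group.

The pairing and the reduction to representable functors are taken from \cite{shifted}, and the character formula for composition is also used there. Deducing semisimplicity from a trace that vanishes on nilpotent elements is a classical device. It is the basis of Jannsen's theorem on numerical motives \cite{jannsen}, and abstract versions can be found in \cite{andre-kahn}, in Lemma~5.10 of \cite{mueger} and in Section~2 of \cite{etingof-ostrik}. Our criterion adapts to functors the usual proof, by Brauer's lemma on minimal left ideals, that a finite dimensional semiprime algebra is semisimple (see Section~10 of \cite{lam}). What we add is the observation that these ideas apply to $(kR_\F)_T$ through the matrices above, which makes positivity, and hence the passage through $\Q$, unnecessary.

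\section{Preliminaries}

Green biset functors are defined over a field $k$, on a class $\CD$ of finite groups closed under subquotients and direct products, for instance the class of all finite groups. The letters $G$, $H$ and $L$ denote groups in $\CD$.

A Green biset functor $A$ determines a $k$-linear category $\CP_A$, whose objects are the groups in $\CD$ and whose morphisms from $L$ to $H$ are the elements of $A(H\times L)$. To compose $\beta\in A(G\times H)$ with $\alpha\in A(H\times L)$, one restricts the product $\beta\times\alpha$ to the subgroup of $G\times H\times H\times L$ where the two middle coordinates agree, and then deflates to $G\times L$. As usual, we identify $A$-modules with $k$-linear functors from $\CP_A$ to $k$-vector spaces (Proposition~8.6.1 in \cite{biset}). The representable functor $G\mapsto A(G\times L)$, on which morphisms act by left composition, is denoted by $A_L$.

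\begin{defi}
We call $A$ {\em semisimple} when each $A$-module is semisimple, that is, a sum of simple submodules.
\end{defi}

Let $\F$ be a field of characteristic $0$. All representations over $\F$ are finite dimensional, and $\chi_U$ denotes the character of $U$. For a finite group $T$, not necessarily in $\CD$, the functor $A=(kR_\F)_T$ is given by
$$A(G)=k\otimes_\Z R_\F(G\times T),$$
so the classes of the simple $\F(G\times T)$-modules form a finite $k$-basis of $A(G)$. The product of $A$ is the tensor product over $\F$ with $T$ acting diagonally, and deflation takes coinvariants. Hence the composite of an $\F(G\times H\times T)$-module $W$ and an $\F(H\times L\times T)$-module $U$ is the $\F(G\times L\times T)$-module
$$W\circ U=(W\otimes_\F U)_H$$
of $H$-coinvariants, for the action $(g,h,l,t)(w\otimes u)=(g,h,t)w\otimes(h,l,t)u$.

We need two standard formulas (compare Lemma~7.1.3 in \cite{biset}).

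\begin{lema}\label{characters}
For $W$ and $U$ as above,
\begin{equation}\label{composition}
\chi_{W\circ U}(g,l,t)=\frac1{|H|}\sum_{h\in H}\chi_W(g,h,t)\,\chi_U(h,l,t).
\end{equation}
For any finite group $X$ and any $\F X$-modules $V$ and $U$,
\begin{equation}\label{orthogonality}
\dim_\F\Hom_{\F X}(V,U)=\frac1{|X|}\sum_{x\in X}\chi_V(x^{-1})\,\chi_U(x).
\end{equation}
\end{lema}

\begin{proof}
The idempotent $e=\frac1{|H|}\sum_{h\in H}h$ commutes with $G\times L\times T$ on $W\otimes_\F U$, and its image is isomorphic to $W\circ U$. So $\chi_{W\circ U}(g,l,t)$ is the trace of $(g,l,t)e$ on $W\otimes_\F U$, which gives (\ref{composition}). Likewise, both sides of (\ref{orthogonality}) equal the trace of the idempotent $\frac1{|X|}\sum_{x\in X}x$ on $\Hom_\F(V,U)$.
\end{proof}

\section{A criterion for semisimplicity}\label{criterion}

\begin{prop}\label{semiprime}
Let $A$ be a Green biset functor whose evaluations are finite dimensional over $k$. Suppose that for all $H$ and $L$, and every non-zero $\alpha\in A(H\times L)$, there is $\beta\in A(L\times H)$ with $\alpha\circ\beta\circ\alpha\neq0$. Then $A$ is semisimple.
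\end{prop}

\begin{proof}
By Yoneda's lemma, every $A$-module is a sum of homomorphic images of the modules $A_L$. So it suffices to fix $L$ and to show that every submodule $M$ of $A_L$ is semisimple. The space $M(L)$ is a left ideal of the algebra $E=A(L\times L)$, and
\begin{equation}\label{detect}
M\neq0\ \Longrightarrow\ M(L)\neq0.
\end{equation}
Indeed, if $0\neq\alpha\in M(H)$ and $\beta$ is given by the hypothesis, then $0\neq\beta\circ\alpha\in M(L)$.

We argue by induction on $\dim_kM(L)$, and may assume that $M\neq0$. Choose a minimal non-zero left ideal $E\circ\alpha$ inside $M(L)$, and let $S$ be the submodule of $M$ generated by $\alpha$, so that $S(G)=A(G\times L)\circ\alpha$. If $N$ is a non-zero submodule of $S$, then $0\neq N(L)\subseteq E\circ\alpha$ by (\ref{detect}). Minimality gives $\alpha\in N(L)$, whence $N=S$. Thus $S$ is simple.

Now take $\beta\in E$ with $\alpha\circ\beta\circ\alpha\neq0$. Right composition with $\beta\circ\alpha$ is a morphism of $A$-modules
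$$\rho:M\to S,\qquad \gamma\mapsto\gamma\circ\beta\circ\alpha,$$
and $\rho(\alpha)\neq0$. By Schur's lemma, $\rho$ restricts to an automorphism of $S$. Therefore $M=S\oplus\Ker\,\rho$, and $\Ker\,\rho$ is semisimple by induction.
\end{proof}

\section{Semisimplicity of the shifted functors}

\begin{teo}[Bouc and Romero]\label{main}
If $k$ and $\F$ are fields of characteristic $0$ and $T$ is a finite group, then the Green biset functor $A=(kR_\F)_T$ is semisimple.
\end{teo}

\begin{proof}
We verify the hypothesis of Proposition~\ref{semiprime}. Let $K$ be a field containing copies of $k$ and $\F$, such as the quotient of $k\otimes_\Q\F$ by a maximal ideal. Extending $U\mapsto\chi_U$ by $k$-linearity, we attach to each $\alpha\in A(H\times L)$ a function $\chi_\alpha:H\times L\times T\to K$. For $t\in T$, consider the matrix
$$\alpha_t=\left(\frac{\chi_\alpha(h,l,t)}{|L|}\right)_{h\in H,\ l\in L}.$$
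By bilinearity, formula (\ref{composition}) says that
\begin{equation}\label{product}
(\beta\circ\alpha)_t=\beta_t\,\alpha_t
\end{equation}
for all composable morphisms $\beta$ and $\alpha$.

Let $\alpha\in A(H\times L)$ be non-zero, and put $X=H\times L\times T$. Write $\alpha=\sum_Uc_U[U]$ in the basis of simple $\F X$-modules, and pick a simple module $V$ with $c_V\neq0$. Let $\beta\in A(L\times H)$ be the class of the dual of $V$, with the factors $H$ and $L$ exchanged. Then $\chi_\beta(l,h,t)=\chi_V\big((h,l,t)^{-1}\big)$, so (\ref{orthogonality}) and Schur's lemma give
$$\frac1{|T|}\sum_{t\in T}\tr(\beta_t\,\alpha_t)
=\frac1{|X|}\sum_{x\in X}\chi_V(x^{-1})\,\chi_\alpha(x)
=c_V\dim_\F\End_{\F X}(V)\neq0.$$
Hence, for some $t$, the matrix $\beta_t\alpha_t$ has non-zero trace, and so it has non-zero square. By (\ref{product}), this square is $\beta_t\,(\alpha\circ\beta\circ\alpha)_t$. Thus $\alpha\circ\beta\circ\alpha\neq0$.
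\end{proof}

\begin{rem}
Since no positivity is involved, the proof also applies when $k$ has characteristic $p>0$, provided that $p$ divides neither $|G\times T|$ nor $\dim_\F\End_{\F(G\times T)}(V)$, for any $G\in\CD$ and any simple $\F(G\times T)$-module $V$. Only the choice of $K$ changes. The instances of (\ref{composition}) and (\ref{orthogonality}) that we used are then identities in the integral closure $\mathcal O$ of $\Z_{(p)}$ in $\F$. As $1/p\notin\mathcal O$, the ring $k\otimes_\Z\mathcal O$ is non-zero, and one takes for $K$ its quotient by a maximal ideal.
\end{rem}

\begin{thebibliography}{11}

\bibitem{andre-kahn}
Y.~Andr\'e and B.~Kahn, with an appendix by P.~O'Sullivan.
\newblock Nilpotence, radicaux et structures mono\"{\i}dales.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 108:107--291, 2002.

\bibitem{barker}
L.~Barker.
\newblock Rhetorical biset functors, rational $p$-biset functors and their semisimplicity in characteristic zero.
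\newblock {\em J. Algebra}, 319:3810--3853, 2008.

\bibitem{biset}
S.~Bouc.
\newblock {\em Biset functors for finite groups}, volume 1990 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 2010.

\bibitem{fields}
S.~Bouc and N.~Romero.
\newblock Green fields.
\newblock {\em Expo. Math.}, 40(2):341--356, 2022.

\bibitem{shifted}
S.~Bouc and N.~Romero.
\newblock Shifted functors of linear representations are semisimple.
\newblock {\em Math. Z.}, 300:247--257, 2022. arXiv:2008.11248.

\bibitem{etingof-ostrik}
P.~Etingof and V.~Ostrik.
\newblock On semisimplification of tensor categories.
\newblock arXiv:1801.04409, 2018.

\bibitem{garcia}
B.~Garc\'{\i}a.
\newblock On the ideals and essential algebras of shifted functors of linear representations.
\newblock {\em J. Algebra}, 521:452--480, 2019.

\bibitem{jannsen}
U.~Jannsen.
\newblock Motives, numerical equivalence, and semi-simplicity.
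\newblock {\em Invent. Math.}, 107:447--452, 1992.

\bibitem{lam}
T.~Y. Lam.
\newblock {\em A first course in noncommutative rings}, volume 131 of {\em Graduate Texts in Mathematics}, second edition.
\newblock Springer, New York, 2001.

\bibitem{mueger}
M.~M\"uger.
\newblock From subfactors to categories and topology I. Frobenius algebras in and Morita equivalence of tensor categories.
\newblock arXiv:math/0111204, 2001.

\bibitem{romero}
N.~Romero.
\newblock Simple modules over Green biset functors.
\newblock {\em J. Algebra}, 367:203--221, 2012.

\end{thebibliography}

\end{document}
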